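\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\Star}{Star}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
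\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting tropical subvarieties of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that non-superabundant tropical varieties are realizable in every dimension and codimension, provided that they are locally modelled on series-parallel matroids. The ambient space may be any tropically smooth variety whose tropicalization they meet transversally. For divisors the criterion is topological, and we determine exactly when a general divisor of a given transversal type lifts to a prescribed linear system. As an application, we lift self intersections of any number of hypersurfaces that share a smooth tropicalization.
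\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a subvariety of a torus over a valued field. Which tropical subvarieties of $\trop(X)$ are tropicalizations of subvarieties of $X$? When $X$ is the whole torus, every tropical hypersurface lifts, and a trivalent tropical curve lifts if it moves in a family of the expected dimension \cite{Mik05,NS06,CFPU}. When $X$ is a plane curve, Len and Satriano \cite{LS} asked which divisors are cut out by a second curve with the same tropicalization. They proved in genus at most $1$ that moving in the expected dimension is again sufficient, and conjectured this in every genus. In other dimensions much less is known. Proper tropical intersections lift \cite{OP}, but there are obstructions already for curves in surfaces \cite{BK,BS,BG}, and realization spaces of two-dimensional fans satisfy Murphy's law \cite{KP}. In this paper we extend both expected-dimension results to all dimensions and codimensions.

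Fix an algebraically closed, non-trivially valued field $K$ with residue field $k$, and let $T=\GG_m^n$. We say that $X\subset T$ is \emph{tropically smooth} if each of its non-empty initial degenerations is a linear space in suitable monomial coordinates. Examples are $T$ itself, linear spaces, and hypersurfaces dual to a unimodular triangulation. Write $B=\trop(X)$. All polyhedra have rational slopes and are defined over the value group.

\begin{definition}\label{def:simple}
A closed polyhedral subset $D\subset B$ of pure dimension is a \emph{simple subvariety} if for every $x\in D$ there are integral coordinates $\RR^n=\RR^a\times\RR^b$ in which
\[
\Star_xB=F\times\RR^b,\qquad \Star_xD=F\times G,
\]
where $F$ is a fan and $G$ is the Bergman fan of a series-parallel matroid.
\end{definition}

The common factor $F$ says that $D$ crosses the singular strata of $B$ transversally. The condition on $G$ generalizes trivalence: a curve in $\RR^n$ is simple exactly when it is smooth and trivalent.

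For a polyhedral set $P$, let $W_x(P)\subset\ZZ^n$ be the lattice of the lineality space of $\Star_xP$. These lattices form the sheaf of wave tangent spaces of \cite{MZ}. The \emph{normal sheaf} of a simple subvariety is the sheaf of lattices
\[
\calN=W(B)|_D\,/\,W(D).
\]
The sections of $\calN\otimes\RR$ are the deformations of $D$ in $B$ that preserve its combinatorial type. We call $D$ \emph{non-superabundant} if
\[
H^1(D,\calN\otimes k)=H^1(D,\calN\otimes k^*)=0 .
\]
This is a finite computation with integer matrices. When $k$ has characteristic $0$, it says that $H^1(D,\calN)$ is finite and $H^2(D,\calN)$ is torsion free, and for curves in $\RR^n$ it is the usual notion.

Our first main result is a tropical counterpart of Kodaira's stability theorem \cite{Kod}.

\begin{maintheorem}\label{thm:main}
Let $X$ be tropically smooth. Then every non-superabundant simple subvariety of $\trop(X)$ is the tropicalization of a tropically smooth subvariety of $X$.
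\end{maintheorem}

For surfaces the hypothesis reduces to a count of parameters. Each bounded edge has a length, and each bounded face must close up. We say that a polyhedral structure on $D$ is \emph{coarse} if every cell has a vertex and $W_x(D)$ is always the lattice parallel to the cell whose interior contains $x$.

\begin{corollary}\label{cor:surfaces}
Suppose that $k$ has characteristic $0$. Let $D\subset\RR^n$ be a connected simple surface with $H_1(D,\ZZ)\cong\ZZ^q$, which has a coarse structure with $e_1$ bounded edges and $e_2$ bounded faces. Then $D$ moves in a family of dimension at least
\[
e_1-2e_2+n(1-q),
\]
and it is realizable if equality holds.
\end{corollary}

For divisors the hypothesis is topological.

\begin{corollary}\label{cor:divisors}
Suppose that $k$ has characteristic $0$. A simple subvariety $D\subset B$ of codimension one lifts to $X$ whenever $H_2(B,B\setminus D;\ZZ)=0$.
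\end{corollary}

We next ask for lifts in a prescribed linear system, as is needed for intersections.

\begin{definition}\label{def:internal}
A piecewise affine function $\phi\colon B\to\RR$ is \emph{transversal} if near each $x\in B$ it has the form $\min(\ell_0,\dots,\ell_j)$, where $j\geq0$, the $\ell_i$ are affine with slopes $u_i\in\ZZ^n$ and constant terms in the value group, and $(u_1-u_0,\dots,u_j-u_0)$ maps $W_x(B)$ onto $\ZZ^j$. Its \emph{divisor} $D$ is the locus where the minimum is attained at least twice. We call $D$ \emph{internal} if $H_1(B\setminus D,\ZZ)=0$.
\end{definition}

Let $\Delta$ be a lattice polytope. We say that $\phi$ has \emph{degree} $\Delta$ if $\phi-\min_{u\in\Delta}\langle u,\cdot\rangle$ is bounded. Let $\ol X$ be the closure of $X$ in a complete toric variety with a sufficiently fine fan, and let $L_\Delta$ be the line bundle of $\Delta$. A section $g\in H^0(\ol X,L_\Delta)$, viewed as a function on $X$, \emph{lifts} $\phi$ if $g(p)$ has valuation $\phi(\trop(p))$ whenever $\trop(p)\notin D$.

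If $B\setminus D$ has $c$ components, then $\phi$ moves in a $c$-dimensional family $\phi_\epsilon$. We obtain it by choosing a small constant $\epsilon_C$ for each component $C$, and adding it to those $\ell_i$ that are minimal on $C$. The expected dimension of this family is $h=h^0(\ol X,L_\Delta)$.

\begin{maintheorem}\label{thm:internal}
Let $X$ be tropically smooth, and let $\phi$ be a transversal function of degree $\Delta$ with divisor $D$.
\begin{enumerate}
\item We have $c\geq h$, with equality if $D$ is internal.
\item If $c=h$, then $\phi$ lifts to a section whose zero locus in $X$ is tropically smooth and tropicalizes to $D$.
\item If $c>h$, then $\phi_\epsilon$ does not lift for small $\epsilon$ outside a finite union of hyperplanes.
\end{enumerate}
\end{maintheorem}

Since the lift is again tropically smooth, the theorem may be iterated. This gives our result on self intersections.

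\begin{maintheorem}\label{thm:self}
Let $X_1\subset T$ be a hypersurface whose tropicalization $D_1$ is dual to a unimodular triangulation of an $n$-dimensional polytope $\Delta$ with $m$ lattice points. Let $D_1\supset D_2\supset\dots\supset D_r$, where $r\leq n$ and each $D_{i+1}$ is the divisor of a transversal function of degree $\Delta$ on $D_i$. Suppose that each $D_i\setminus D_{i+1}$ has $m-i$ components, as is automatic if all the divisors are internal. Then there are hypersurfaces $X_2,\dots,X_r$, all with tropicalization $D_1$, such that
\[
\trop(X_1\cap\dots\cap X_i)=D_i\qquad\text{for every } i.
\]
\end{maintheorem}

\noindent The conjecture of \cite{LS} follows from the case $n=2$; see Remark \ref{rem:LS}.

We follow the plan used for curves by Nishinou and Siebert \cite{NS06}: build a subscheme of the special fiber of a toric degeneration, and deform it. For curves the components are lines, and they meet at points. In higher dimension they are compactified arrangement complements, and they may carry obstructions of their own. The key step is Proposition \ref{prop:rigid}, which shows that for series-parallel matroids they carry none. Both the gluing problem and the deformation problem are then governed by the single sheaf $\calN$.

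Several of our ingredients have earlier sources. Hicks \cite{Hic} formulates superabundance in terms of sheaves. Gross and Siebert \cite{GS} compute coherent cohomology of toric degenerations cell by cell, and the use of a vanishing $H^1$ to patch divisors together is familiar from \cite{ST}. Transversal divisors are close to those in \emph{moderate position} in the sense of Tsutsui \cite{Tsu}, who proposed the Euler characteristic of the complement as a Riemann--Roch number. For curves, the dichotomy in Theorem \ref{thm:internal} can also be read from the local matroids of \cite{CDI}, and other sufficient conditions for lifting intersections appear in \cite{Suk}. We note that the known theorems for curves in $\RR^n$ allow weighted edges, which we do not.

\section{Background}

Let $\nu$ be the valuation of $K$, with value group $\Lambda\subset\RR$ and valuation ring $R$, and fix a splitting $\lambda\mapsto t^\lambda$. We tropicalize by $\nu$. Varieties have pure dimension but may be reducible. For $x\in\Lambda^n$, the initial degeneration $\init_xX$ is the special fiber of the closure of $t^{-x}X$ in $T_R$. It is non-empty exactly when $x\in\trop(X)$, and its tropicalization is the star at $x$. See \cite{MS} for these facts and for Bergman fans.

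Consider a polyhedral complex in which every cell has a vertex. A sheaf $\calF$ that is constant on the interiors of the cells amounts to groups $\calF_\sigma$ with compatible maps $\calF_\sigma\to\calF_\tau$ for $\sigma\subset\tau$. Its cohomology is computed by the cochains on the \emph{bounded} cells,
\begin{equation}\label{eq:cochains}
C^i=\bigoplus_{\sigma\text{ bounded},\ \dim\sigma=i}\calF_\sigma .
\end{equation}
Indeed, $\calF$ has a finite resolution by sums of constant sheaves on closed cells, and the union of the bounded faces of each cell is contractible.

\subsection{Sch\"on subschemes and linear varieties}\label{sec:schon}
Let $Y$ be a toric variety with torus $T$. Following \cite{Tev}, we call a closed subscheme $Z\subset Y$ \emph{sch\"on} if
\[
\mu\colon Z\times T\to Y,\qquad (p,g)\mapsto g^{-1}p,
\]
is smooth. We do not ask that it be surjective. Such a $Z$ is reduced and is the closure of $Z\cap T$, and its intersection with each orbit closure is again sch\"on. If $Z\subset Z'$ are both sch\"on, then $Z\times T\subset Z'\times T$ is an inclusion of smooth $Y$-schemes. Hence $Z\subset Z'$ is a regular embedding, and its normal bundle is compatible with restriction to orbit closures and with toric modifications of $Y$. The torus action gives an exact sequence of vector bundles
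\begin{equation}\label{eq:theta}
0\to\Theta_Z\to\Lie(T)\otimes\calO_Z\to N_{Z/Y}\to0 .
\end{equation}
When $Y$ is smooth, sch\"on means smooth and transverse to all orbits, and $\Theta_Z$ is the logarithmic tangent bundle.

Let $\pi\colon Y'\to Y$ be a proper toric modification. Flat base change along $\mu$ shows that $\pi^{-1}Z$ is sch\"on and that $R\pi_*\calO_{\pi^{-1}Z}=\calO_Z$. Any two complete fans have a common refinement. Therefore \emph{the cohomology of $\calO$, of $\Theta$, of normal bundles, and of pulled back line bundles does not depend on the choice of a complete sch\"on closure}.

We call $U\subset T_k$ \emph{linear} if, after an automorphism of $T$, it is the intersection of $T$ with a linear subspace $L\subset\PP^n$. Then $\trop(U)$ is the Bergman fan of the matroid $M$ of $L$. If $M$ has $s$ connected components, then $U=U_1\times\dots\times U_s\times\GG_m^{s-1}$ with each $U_i$ linear. The last factor is the stabilizer of $U$, and its cocharacter lattice is the lineality lattice of $\trop(U)$. It follows that linear varieties are closed under products, and under quotients by subtori of the stabilizer. Conversely, an irreducible variety that tropicalizes to the Bergman fan of $M$ with all weights $1$ is a linear space with matroid $M$ \cite[Section 4]{KP}.

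The next lemma is well known (compare \cite{LQ}). We include a proof that works in every characteristic.

\begin{lemma}\label{lem:linear}
Let $U$ be linear, and let $\Sigma$ be a complete fan in which $\trop(U)$ is a union of cones. Then the closure $\ol U$ in the toric variety of $\Sigma$ is sch\"on. The fiber of $\mu$ over the distinguished point of a cone is $\init_wU$, for any $w$ in the interior of that cone. Moreover, $H^i(\ol U,\calO)=0$ for $i>0$.
\end{lemma}

\begin{proof}
The star of $\trop(U)$ at $w$ is the Bergman fan of the initial matroid $M_w$, and it determines $M_w$. So $M_w$ is constant on the interior of each cone contained in $\trop(U)$, and each such cone lies in a normal cone of the matroid polytope. Let $Y'$ be the open toric subvariety given by these cones. It contains $\ol U$ by \cite{Tev}, and $y\mapsto y^{-1}L$ extends to a morphism from $Y'$ to the Grassmannian.

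Intersecting the resulting family of subspaces with $T$ gives an integral closed subscheme of $Y'\times T$ that is smooth over $Y'$. The automorphism $(y,g)\mapsto(gy,g)$ carries it onto $\ol U\times T$, and carries its projection to $\mu$. This proves the first two claims. For the last, we may take $\ol U$ to be the wonderful compactification \cite{DP}, which is an iterated blow-up of $L$ along smooth centers.
\end{proof}

\subsection{Toric degenerations}
Let $\calC$ be the subdivision of $\RR^n$ cut out by finitely many hyperplanes, among them the coordinate hyperplanes. It defines a proper toric scheme $\calY$ over $R$ \cite[Sections 6--8]{Gub}. This scheme is projective, since it is finite over a product of projective lines, one for each hyperplane. Its generic fiber $Y$ is a complete toric variety.

The orbit closures $Y_\sigma$ in the special fiber $Y_0$ are indexed by the cells of $\calC$. The fan of $Y_\sigma$ is the star of $\sigma$, and its torus is $T/T_\sigma$, where $T_\sigma$ is the subtorus parallel to $\sigma$. For all $x\in\Lambda^n$ in the interior of $\sigma$, the point $t^x$ reduces to the same point $y_\sigma$ of the open orbit of $Y_\sigma$. We define sch\"on subschemes $Z_0\subset Y_0$ by the smoothness of $\mu$, as before, and we write $Z_\sigma=Z_0\cap Y_\sigma$.

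\begin{lemma}\label{lem:cellular}
The complex
\begin{equation}\label{eq:resolution}
0\to\calO_{Y_0}\to\bigoplus_{\dim\sigma=0}\calO_{Y_\sigma}\to\bigoplus_{\dim\sigma=1}\calO_{Y_\sigma}\to\cdots,
\end{equation}
with sums over bounded cells, is exact. If $Z_0\subset Y_0$ is sch\"on and $\calE$ is a vector bundle on $Z_0$ with no higher cohomology on any $Z_\sigma$, then $H^i(Z_0,\calE)$ is the $i$-th cohomology group of the sheaf $\sigma\mapsto H^0(Z_\sigma,\calE)$.
\end{lemma}

\begin{proof}
The coordinate ring of the chart of $Y_0$ given by a cell $\tau$ has a basis of monomials, one for each character $u$ that is bounded below on $\tau$. This monomial is non-zero on $Y_\sigma$ exactly when $\sigma$ lies in the face $\tau^u$ on which $u$ is minimal. The part of \eqref{eq:resolution} of degree $u$ is therefore the augmented cochain complex of the bounded faces of $\tau^u$, which is exact.

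Since $\mu$ is flat, the same complex for $Z_0$ is exact. Tensor it with $\calE$ and compare with \eqref{eq:cochains}.
\end{proof}

\begin{lemma}\label{lem:models}
\begin{enumerate}
\item Let $X$ be tropically smooth, with closure $\calX\subset\calY$. If $\calC$ is sufficiently fine, then the special fiber $X_0$ is sch\"on.
\item Let $\calZ\subset\calY$ be a closed subscheme, flat over $R$, whose special fiber is sch\"on. Then its generic fiber is sch\"on. If $Z=\calZ\cap T_K$ and $x\in\Lambda^n$ is in the interior of $\sigma$, then $\init_xZ$ is the fiber of $\mu$ over $y_\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Whenever $\mu\colon\calZ\times T\to\calY$ is flat, its fiber over the $R$-point $t^x$ is flat with generic fiber $t^{-x}Z$. Its fiber over $y_\sigma$ is then $\init_xZ$.

In (1), the map $\mu$ is flat for some polyhedral structure on $\trop(X)$ and for all of its refinements \cite[Section 12]{Gub}. Its fibers over $Y_0$ are translates of initial degenerations, so they are smooth.

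In (2), $\calZ$ is finitely presented, being flat and of finite type over a valuation ring. By the fiberwise criterion, $\mu$ is smooth along the special fiber. The locus where it is not smooth is the preimage of a closed subset of $\calZ$. This subset misses the special fiber, so it is empty because $\calZ$ is proper.
\end{proof}

\section{Realizing series-parallel fans}\label{sec:local}

In this section we work over $k$. Our goal is to show that the local models of Definition \ref{def:simple} have no obstructions, and no deformations other than translations.

A loopless matroid is \emph{series-parallel} if each of its connected components is a single element, or is obtained from two parallel elements by series and parallel extensions. In terms of linear forms, a parallel extension repeats a form $x_e$. A series extension adds a variable and replaces $x_e$ by two forms whose sum is $x_e$. These matroids are regular, so over every field they have exactly one realization up to scaling the coordinates \cite[Chapters 5 and 6]{Oxl}.

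\begin{proposition}\label{prop:rigid}
If $U$ is linear with a series-parallel matroid, then $H^i(\ol U,\Theta_{\ol U})=0$ for $i>0$.
\end{proposition}

\begin{proof}
By the K\"unneth formula and Lemma \ref{lem:linear}, we may assume that the matroid is connected. If it has rank one, then $U$ is a point. A parallel extension re-embeds $U$ in a translate of a subtorus of a larger torus, which does not change $\Theta$. It remains to show that a series extension does not change the cohomology of $\Theta$.

Let $U$ have a connected matroid $M$ with at least two elements, and let $U'$ be its series extension at $e$. Let $V\supset U$ be the arrangement complement of $M\setminus e$ in the same projective space. Let $\ol V$ be its closure in the permutohedral toric variety, with boundary $\partial$, and let $H\subset\ol V$ be the closure of $V\cap\{x_e=0\}$, which may be empty.

We claim that $H$ is smooth and transverse to the boundary strata. A stratum is given by a chain of flats $\varnothing=F_0\subset F_1\subset\cdots$ of $M\setminus e$ that ends with the ground set, and it is the product of the arrangement complements of the minors $F_j/F_{j-1}$. Let $F_j$ be the first flat whose span contains $x_e$, and choose $i\in F_j\setminus F_{j-1}$. Then $x_e/x_i$ is regular near the stratum, and restricts to a non-zero affine linear function on the $j$-th factor. It is therefore a local equation for $H$, and its zero scheme in the stratum is empty or a smooth divisor. This proves the claim.

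Let $s=x_e/x_0$, where $x_0$ is another coordinate. The divisor of $s$ differs from $H$ by boundary divisors. We may thus view $s$ as a section, with zero divisor $H$, of the restriction $\calM$ of a toric line bundle. Let $\pi\colon Q\to\ol V$ be the $\PP^1$-bundle that compactifies $\calM$, with sections $S_0$, $S_\infty$, and the graph $S$ of $s$.

The variety $U$ is the part of the graph of $s$ that lies in $V\times\GG_m$. By the claim, $S$ is a sch\"on closure of $U$, with boundary $\partial+H$. The variety $U'$ is $\{u+v=s\}\subset V\times\GG_m^2$. Its closure in the toric $\PP^2$-bundle that compactifies $\calM^{\oplus2}$ is $\{u+v=sw\}$. This is transverse to the orbits in $\{u=v=0\}$ by the claim, and to the other orbits by inspection. Projection to $(u:w)$ identifies it with $Q$. So $Q$ is a sch\"on closure of $U'$, with boundary $\pi^{-1}\partial+S_0+S_\infty+S$.

Let $\Theta_1$ be the tangent bundle of $Q$ that is logarithmic along $\pi^{-1}\partial+S_0+S_\infty$ only. We have exact sequences
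\[
0\to\Theta_Q\to\Theta_1\to N_{S/Q}\to0,\qquad
0\to\Theta_S\to\Theta_1|_S\to N_{S/Q}\to0 .
\]
The bundle $\Theta_1$ is an extension of $\pi^*\Theta_{\ol V}$ by $\calO_Q$, so it is trivial on the fibers of $\pi$. Restriction to $S\cong\ol V$ therefore gives $R\pi_*\Theta_1\cong\Theta_1|_S$. Comparing the two sequences, we find $R\pi_*\Theta_Q\cong\Theta_S$. Hence $H^i(Q,\Theta_Q)=H^i(S,\Theta_S)$ for all $i$.
\end{proof}

We now return to a simple subvariety $D\subset B=\trop(X)$. For $x\in D\cap\Lambda^n$, let $\calP_x$ be the set of irreducible subvarieties of $\init_xX$ that tropicalize to $\Star_xD$ with all weights $1$. The torus $W_x(B)\otimes k^*$ stabilizes $\init_xX$, so it acts on $\calP_x$.

\begin{corollary}\label{cor:local}
The set $\calP_x$ is a torsor under $\calN_x\otimes k^*$, and each $U\in\calP_x$ is linear. Let $N$ be the normal bundle of $\ol U$ in $\ol{\init_xX}$, taken in a complete toric variety in which both are sch\"on. Then $H^i(\ol U,N)=0$ for $i>0$, and the torus action induces an isomorphism $\calN_x\otimes k\cong H^0(\ol U,N)$.
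\end{corollary}

\begin{proof}
In the coordinates of Definition \ref{def:simple} we have $\init_xX=X'\times\GG_m^b$ with $X'$ linear. Let $U\in\calP_x$, and let $U''$ be the closure of its projection to $\GG_m^b$. Then $\trop(U'')=G$ as a set, so $U=X'\times U''$ by comparing dimensions. Weights are multiplicative, so $U''$ has all weights $1$. It is therefore a linear space with the matroid of $G$, which is unique up to translation. Its stabilizer is the subtorus given by the lineality lattice $W$ of $G$, and $\calN_x=\ZZ^b/W$. This proves the first statement.

For the rest we may use the closures $\ol{X'}\times\ol{U''}\subset\ol{X'}\times Y''$, with $Y''$ toric. By the K\"unneth formula and Lemma \ref{lem:linear}, $N$ has the same cohomology as $N_{\ol{U''}/Y''}$. By \eqref{eq:theta} and Proposition \ref{prop:rigid}, this vanishes in positive degrees and equals $k^b/H^0(\Theta_{\ol{U''}})$ in degree zero. Finally, $H^0(\Theta_{\ol{U''}})$ consists of the diagonal matrices, modulo scalars, that preserve the linear space. These are the matrices that are constant on the connected components of the matroid, so they form $W\otimes k$.
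\end{proof}

\section{Non-superabundant subvarieties}\label{sec:global}

Throughout this section $D\subset B$ is simple. We choose $\calC$ so fine that $B$ and $D$ are unions of cells and Lemma \ref{lem:models}(1) applies. Before giving the proof of Theorem \ref{thm:main}, we illustrate it in the simplest case.

\begin{example}
Let $D\subset\RR^n$ be a smooth trivalent curve. The realizations of a vertex are the translates of a line minus three points, and they form a torsor under $T(k)$. The realizations of an edge $e$ are the cosets of $T_e$. We can always make the choices at the vertices match along the bounded edges if
\[
\prod_vT(k)\to\prod_e(T/T_e)(k)
\]
is surjective. The resulting nodal curve deforms if the differential of this map is surjective. The two cokernels are $H^1(D,\calN\otimes k^*)$ and $H^1(D,\calN\otimes k)$. In general these two groups play the same roles, in Lemma \ref{lem:glue} and Lemma \ref{lem:normal} respectively.
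\end{example}

\subsection{Obtaining a subscheme of the special fiber}
By Lemma \ref{lem:models}, $\init_xX$ depends only on the cell $\sigma$ whose interior contains $x$, so we may write $\calP_\sigma$ for $\calP_x$. Let $\sigma\subset\tau\subset D$, and let $w$ point from the interior of $\sigma$ into the interior of $\tau$. Then $U\mapsto\init_wU$ is an equivariant map $\calP_\sigma\to\calP_\tau$. By Lemma \ref{lem:linear} it is given by intersecting the closure of $U/T_\sigma$ in $Y_\sigma$ with $Y_\tau$. So it does not depend on $w$, and it is transitive along chains of cells. Thus $\calP$ is a torsor under the sheaf $\calN\otimes k^*$.

\begin{lemma}\label{lem:glue}
If $H^1(D,\calN\otimes k^*)=0$, then $\calP$ has a global section. For every global section $(U_\sigma)$ there is a sch\"on subscheme $Z_0\subset X_0$ such that the fiber of $\mu$ over $y_\sigma$ is $U_\sigma$ when $\sigma\subset D$, and is empty otherwise.
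\end{lemma}

\begin{proof}
The first statement holds because $H^1$ classifies torsors. For the second, let $Z_\sigma$ be the closure of $U_\sigma/T_\sigma$ in $Y_\sigma$, and put $Z_\sigma=\varnothing$ if $\sigma\not\subset D$. By Lemma \ref{lem:linear}, $Z_\sigma$ is sch\"on in $Y_\sigma$, and $Z_\sigma\cap Y_\tau=Z_\tau$ as schemes whenever $\sigma\subset\tau$. Let $Z_0\subset X_0$ be the reduced union of the $Z_v$, where $v$ runs over the vertices. We must show that $\mu\colon Z_0\times T\to Y_0$ is smooth with the stated fibers.

Let $z$ be a closed point of $Z_0\times T$, and suppose that $y=\mu(z)$ lies in the open orbit of $Y_\tau$. Write $A$ and $A_\sigma$ for the completed local rings at $y$ of $Y_0$ and of $Y_\sigma$, where $\sigma\subset\tau$. The schemes $Z_\sigma\times T$ with $\sigma\subset\tau$ all have the same smooth fiber over $y$. Since $\mu\colon Y_0\times T\to Y_0$ is smooth, the completed local ring of its source at $z$ is $A[[s',s'']]$. Here we choose the two sets of variables so that $s'$ restricts to coordinates on the common fiber.

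As $Z_\sigma\times T$ is smooth over $Y_\sigma$, it is cut out in $A_\sigma[[s',s'']]$ by equations $s''=g_\sigma(s')$, for a unique tuple $g_\sigma$ of elements of $A_\sigma[[s']]$. By uniqueness, if $v$ and $v'$ are the ends of a bounded edge $e$ of $\tau$, then $g_v$ and $g_{v'}$ both restrict to $g_e$. The exactness of \eqref{eq:resolution} gives a tuple $g$ of elements of $A[[s']]$ that restricts to every $g_v$.

The ring $A[[s']]$ injects into $\prod_vA_v[[s']]$. Hence the ideal $(s''-g)$ is the intersection of the ideals of the $Z_v\times T$, which is the ideal of $Z_0\times T$. The completed local ring of $Z_0\times T$ at $z$ is therefore $A[[s']]$, as required.
\end{proof}

\begin{lemma}\label{lem:normal}
The embedding $Z_0\subset X_0$ is regular, and
\[
H^i(Z_0,N_{Z_0/X_0})\cong H^i(D,\calN\otimes k)\qquad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Both $Z_0\times T$ and $X_0\times T$ are smooth over $Y_0$. So the embedding is regular, and its normal bundle restricts to $N_{Z_\sigma/X_\sigma}$. The product of $Z_\sigma\subset X_\sigma$ with $(\PP^1)^{\dim\sigma}$ is a pair of sch\"on closures of $U_\sigma\subset\init_xX$. By Corollary \ref{cor:local}, $N_{Z_\sigma/X_\sigma}$ has no higher cohomology, and its space of sections is $\calN_\sigma\otimes k$. These identifications come from the action of $T$ on $Y_0$, so they commute with restriction. Now apply Lemma \ref{lem:cellular}.
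\end{proof}

\subsection{Proof of Theorem \ref{thm:main} and its corollaries}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:glue} and \ref{lem:normal}, there is a regularly embedded sch\"on subscheme $Z_0\subset X_0$ with $H^1(Z_0,N_{Z_0/X_0})=0$. The scheme $\calX$ is projective, flat and finitely presented over $R$. The relative Hilbert scheme of such a family is smooth over the base at any regularly embedded subscheme of a fiber whose normal bundle has no $H^1$ \cite[Section I.2]{Kol}. (The statement is usually made over a Noetherian base, and $\calX$ descends to one.) Since $K$ is algebraically closed, $R$ is henselian. So $[Z_0]$ lifts to an $R$-point of the Hilbert scheme, that is, to a flat subscheme $\calZ\subset\calX$ with special fiber $Z_0$.

Let $Z=\calZ\cap T_K$. By Lemma \ref{lem:models}(2), $\init_xZ$ is the linear variety $U_\sigma$ when $x$ is in the interior of a cell $\sigma\subset D$, and it is empty when $x\notin D$. Thus $Z\subset X$ is tropically smooth and $\trop(Z)=D$.
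\end{proof}

\begin{remark}
The proof shows that every compatible choice of initial degenerations is realized. It also shows that the Hilbert scheme of $\ol X$ is smooth at the lift, of dimension $\dim H^0(D,\calN\otimes k)$. In characteristic $0$, the algebraic and tropical subvarieties therefore move in families of the same dimension.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:surfaces}]
Write $W=W(D)$, so that $\calN=\ZZ^n/W$. For the coarse structure, the complex \eqref{eq:cochains} of $W$ is $0\to\ZZ^{e_1}\to\ZZ^{2e_2}$. For every abelian group $A$ we obtain an exact sequence
\[
0\to A^n\to H^0(\calN\otimes A)\to H^1(W\otimes A)\xrightarrow{\alpha_A}H^1(D,A)^n\to H^1(\calN\otimes A)\to H^2(W\otimes A).
\]
Taking $A=\RR$ gives $\dim H^0(\calN\otimes\RR)\geq n+e_1-2e_2-nq$. Equality holds exactly when $H^2(W)$ and the cokernel of $\alpha_\ZZ$ are finite.

Suppose that this is so, and let $A$ be $k$ or $k^*$. Both groups are divisible. Then $H^2(W\otimes A)=H^2(W)\otimes A=0$. Since $H_1(D,\ZZ)$ is free, we have $H^1(D,A)=H^1(D,\ZZ)\otimes A$. The map $\alpha_\ZZ\otimes A$ is surjective and factors through $\alpha_A$, so $\alpha_A$ is surjective. Hence $H^1(\calN\otimes A)=0$, and Theorem \ref{thm:main} applies.
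\end{proof}

\begin{example}
Suppose that $H_1(D,\ZZ)=0$, and that the bounded faces can be ordered so that each has two non-parallel edges that lie on no earlier bounded face. Then $\RR^{e_1}\to\RR^{2e_2}$ contains an invertible block triangular submatrix, so $D$ is realizable, whatever its degree and codimension. This is an analogue for surfaces of the realizability of rational tropical curves.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:divisors}]
In codimension one the matroid of $G$ has a single circuit. So $G$ is the corner locus of $\min(z_0,\dots,z_j)$, where $z_0=0$ and $z_1,\dots,z_j$ are part of a system of integral coordinates on $\RR^b$. Near $x$, the set $B\setminus D$ has $j+1$ contractible components, one for each $z_i$.

Let $\iota\colon B\setminus D\to B$ be the inclusion. The map $v\mapsto(z_0(v),\dots,z_j(v))$ identifies $\calN_x$ with $(\iota_*\ZZ)_x/\ZZ$. On a facet of $B$, the function $z_i-z_{i'}$ is the primitive equation of the wall between two components that is negative on the $i$-th one. The identification is therefore independent of the coordinates, and it gives $\calN\cong\iota_*\ZZ/\ZZ$.

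For any abelian group $A$, it follows that the only non-zero local cohomology sheaf of $A$ along $D$ is $\calN\otimes A$, in degree one. Hence
\[
H^1(D,\calN\otimes A)=H^2(B,B\setminus D;A).
\]
For divisible $A$ this equals $\operatorname{Hom}(H_2(B,B\setminus D;\ZZ),A)=0$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Internal divisors}\label{sec:internal}

We turn to lifts in a prescribed linear system. Our strategy is to compute the cohomology of a line bundle on $X_0$ in terms of the topology of $B\setminus D$ (Proposition \ref{prop:demazure}), and then to lift a section that vanishes on no component of $B\setminus D$ (Lemma \ref{lem:section}).

Let $\phi$ be transversal of degree $\Delta$, with divisor $D$. Choose $\calC$ as in Section \ref{sec:global}, and so fine that $\min_{u\in\Delta}\langle u,\cdot\rangle$ is affine on every cell and $\phi$ is affine on every cell of $B$. To an affine function $\langle u,\cdot\rangle+\lambda$ we associate the monomial $t^\lambda\chi^u$. On the chart of a cell $\sigma\subset B$, consider the sheaf generated by a monomial associated to $\phi|_\sigma$. These sheaves agree along common faces because $\phi$ is continuous. On the generic fiber they all agree with $L_\Delta$, because $\phi$ has degree $\Delta$. They therefore define a line bundle $\calL$ on $\calX$ that extends $L_\Delta$.

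\begin{proposition}\label{prop:demazure}
There is a local system $\calK$ of one-dimensional $k$-vector spaces on $B\setminus D$ such that
\[
H^i(X_0,\calL)\cong H^i(B\setminus D,\calK)\qquad\text{for all }i.
\]
\end{proposition}

\begin{proof}
Let $x\in\Lambda^n$ lie in the interior of $\sigma\subset B$. Write $\phi=\min(\ell_0,\dots,\ell_j)$ near $x$, with every $\ell_i(x)=\phi(x)$, and let $s_i$ be the monomial of $\ell_i$. On each cell $\tau\supset\sigma$ of $B$ we have $\ell_i\geq\phi$, with equality for some $i$. So $s_0,\dots,s_j$ are sections of $\calL$ that generate it along $X_\sigma$. Moreover, $s_i$ is non-zero on $X_\tau$ exactly when $\ell_i=\phi$ on $\tau$.

By transversality we can write $\init_xX=X'\times\GG_m^b$ so that the $\chi^{u_i-u_0}$ are the first $j$ coordinates of $\GG_m^b$. Both
\[
X_\sigma\times(\PP^1)^{\dim\sigma}\qquad\text{and}\qquad \ol{X'}\times\PP^j\times(\PP^1)^{b-j}
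\]
are sch\"on closures of $\init_xX$. The map $(s_0:\dots:s_j)$ on the first agrees, on $\init_xX$, with the projection to $\PP^j$ on the second. By Section \ref{sec:schon} and the K\"unneth formula, $\calL|_{X_\sigma}$ has the same cohomology as $\calO_{\PP^j}(1)$. That is, it has no higher cohomology, and $s_0,\dots,s_j$ is a basis of its sections.

On cells not contained in $D$ we have $j=0$. There the spaces $H^0(X_\sigma,\calL)$ are lines and the restriction maps are isomorphisms, so they form a local system $\calK$ on $B\setminus D$. Near a point of $D$ the complement has $j+1$ contractible components, and $s_i$ is non-zero on the $i$-th one only. Hence the sheaf $\sigma\mapsto H^0(X_\sigma,\calL)$ is $\iota_*\calK=R\iota_*\calK$, where $\iota$ is the inclusion of $B\setminus D$. We conclude by Lemma \ref{lem:cellular}.
\end{proof}

In particular $\chi(\ol X,L_\Delta)$ is the topological Euler characteristic of $B\setminus D$, in agreement with the proposal of \cite{Tsu}.

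\begin{lemma}\label{lem:section}
Let $g\in H^0(\calX,\calL)$, and suppose that its reduction is non-zero on every component of $B\setminus D$. Then $g$ lifts $\phi$. Its zero scheme in $\ol X$ is sch\"on, and its zero scheme in $X$ is tropically smooth with tropicalization $D$.
\end{lemma}

\begin{proof}
On $X_\sigma$ the reduction of $g$ is $\sum a_is_i$ with every $a_i\neq0$. When $\sigma\not\subset D$ it is a non-zero multiple of the generator $s_0$. A point of $X$ that tropicalizes to the interior of $\sigma$ reduces to $X_\sigma$, so $g$ lifts $\phi$.

The reduction is non-zero on every component of the reduced scheme $X_0$, so the zero scheme $\calZ$ of $g$ is flat over $R$. The subscheme $Z_0\times T$ is locally cut out by one equation in the smooth $Y_0$-scheme $X_0\times T$. Its fiber over $y_\sigma$ is
\[
X'\times\{a_0+a_1z_1+\dots+a_jz_j=0\}\subset X'\times\GG_m^b .
\]
This is empty if $j=0$, and is otherwise a linear variety of codimension one. So $Z_0$ is sch\"on, and Lemma \ref{lem:models}(2) gives the remaining claims.
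\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:internal}]
The cohomology of $\calL$ is computed, compatibly with base change, by a finite complex $F^0\to F^1\to\cdots$ of free $R$-modules. Since $R$ is local, we may take $F^i$ of rank $h^i(X_0,\calL)$. By Proposition \ref{prop:demazure},
\[
h\leq\operatorname{rank}F^0=h^0(B\setminus D,\calK)\leq c .
\]
If $D$ is internal, then $\calK$ is trivial and $F^1=0$, so both inequalities are equalities. This proves (1).

If $c=h$, then $\calK$ is trivial and $F^0\to F^1$ is zero, so every section of $\calL$ on $X_0$ lifts to $\calX$. Lift one that is non-zero on every component of $B\setminus D$, and apply Lemma \ref{lem:section}. This proves (2).

For (3), choose a point $p_C\in X(K)$ that tropicalizes to a point $x_C$ of each component $C$. Since $c>h$, there is a non-trivial relation $\sum a_C\,g(p_C)=0$ that holds for all $g\in H^0(\ol X,L_\Delta)$. If $\epsilon$ is small and $g$ lifts $\phi_\epsilon$, then $\nu(g(p_C))=\phi(x_C)+\epsilon_C$. The minimum of $\nu(a_C)+\phi(x_C)+\epsilon_C$ must then be attained twice, which confines $\epsilon$ to finitely many hyperplanes.
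\end{proof}

We are now ready to lift self intersections.

\begin{proof}[Proof of Theorem \ref{thm:self}]
Let $f_1$ be an equation of $X_1$ with Newton polytope $\Delta$. We construct Laurent polynomials $f_2,\dots,f_r$ with the same tropicalization as $f_1$ that have the following two properties for each $i$.
\begin{enumerate}
\item[(a)] $Z_i=V(f_1,\dots,f_i)\subset T$ is tropically smooth, with tropicalization $D_i$.
\item[(b)] For all sufficiently fine $\calC$, the zero scheme in $Y$ of the sections $f_1,\dots,f_i$ of $L_\Delta$ is sch\"on, and hence equals $\ol{Z_i}$.
\end{enumerate}
Property (b) is preserved under refinement. For $i=1$, both properties follow from Lemma \ref{lem:section} with $X=T$, $\phi=\trop(f_1)$ and $g=f_1$.

Suppose that they hold for some $i<r$. Since $Y$ is Cohen--Macaulay, the Koszul complex resolves $L_\Delta|_{\ol{Z_i}}$ by sums of the bundles $L_\Delta^{1-j}$ with $0\leq j\leq i<n$. The bundles $L_\Delta$ and $\calO_Y$ have no higher cohomology, and the negative powers of $L_\Delta$ have cohomology only in degree $n$ \cite[Section 9.2]{CLS}. Therefore
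\[
H^0(\ol{Z_i},L_\Delta)=H^0(Y,L_\Delta)/\langle f_1,\dots,f_i\rangle,
\]
and this space has dimension $m-i$. By Theorem \ref{thm:internal}(1), $D_i\setminus D_{i+1}$ has $m-i$ components if $D_{i+1}$ is internal. Whenever it has $m-i$ components, Theorem \ref{thm:internal}(2) and Lemma \ref{lem:section} give a Laurent polynomial $g$ supported on $\Delta$ such that $f_1,\dots,f_i,g$ satisfy (a) and (b).

Finally, as in \cite[Lemma 3.2]{LS}, put $f_{i+1}=f_1+t^\lambda g$ with $\lambda$ large. This does not change the zero scheme. Every lattice point of $\Delta$ appears in $f_1$, so $f_{i+1}$ has the same tropicalization as $f_1$. We take $X_{i+1}=V(f_{i+1})$.
\end{proof}

\begin{remark}\label{rem:LS}
Let $n=2$, and suppose as in \cite{LS} that $K$ has characteristic $0$ and $\Lambda=\RR$. Let $\Gamma=D_1$ have genus $g$. A divisor in $|\Gamma\cdot\Gamma|$ is internal in the sense of \cite[Section 5]{LS} exactly when its chips in the interiors of edges meet every cycle. If all of its chips are distinct and lie in the interiors of edges, then it is internal in our sense, and Theorem \ref{thm:self} lifts it.

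In general, choose $g$ chips in the interiors of edges whose removal leaves a tree. Move the other chips slightly into general position, and adjust the chosen ones to restore the linear equivalence. This exhibits the divisor as a limit of realizable ones. The realizable locus is closed by \cite[Theorem 1]{LS}, so the conjecture of \cite{LS} follows.
\end{remark}

\section{Superabundant subvarieties and generalizations}

We close by showing that the cohomological hypotheses cannot be omitted.

\begin{example}
Let $\Gamma$ be the tropical plane curve that consists of a square with four legs, as in \cite[Section 5]{LS}. Its polygon has five lattice points, so $h=4$. A divisor with one chip in the interior of each leg lies in $|\Gamma\cdot\Gamma|$. Its complement has five components, one of which contains the cycle. By Theorem \ref{thm:internal}(3), the function that defines a general such divisor does not lift.
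\end{example}

\begin{example}
Let $C\subset\RR^3$ be a smooth trivalent curve of genus one that violates Speyer's well-spacedness condition \cite{Spe}, so that it is not realizable. Then $C\times\RR^s$ is a simple subvariety of $\RR^{3+s}$. A lift would be invariant under $\GG_m^s$ and would descend to a lift of $C$. Hence there are non-realizable simple subvarieties of every positive dimension.
\end{example}

The series-parallel hypothesis entered only through Section \ref{sec:local}. The proof of Theorem \ref{thm:main} applies without change to any class of matroids that have a unique realization over $k$ and satisfy the conclusion of Proposition \ref{prop:rigid}. Some local restriction is necessary, since the Bergman fan of a non-realizable matroid does not lift \cite{KP}.

In the superabundant case, Lemma \ref{lem:normal} still identifies the space in which the obstructions lie. For curves of genus one their leading terms give the well-spacedness condition.

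\begin{question}
Let $D$ be a simple subvariety with $\dim H^1(D,\calN\otimes k)=1$. Is there a well-spacedness condition that describes which deformations of $D$ are realizable?
\end{question}

\end{document}
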